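\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\Var{{\rm Var}}
\def\cH{{\mathcal H}}
\def\ep{\varepsilon}

\begin{document}

\title[Minimal R\'enyi entropies of discrete log-concave distributions]
{Minimal R\'enyi entropies of discrete log-concave \\
distributions with a given variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Among discrete log-concave distributions with a given variance, the geometric
one is shown to minimize the R\'enyi entropy of order $\alpha$ if and only if
$\alpha\ge1$. The best constant in the inequality
$N_\alpha(X)\ge1+\kappa\,\Var(X)$ is found for all $\alpha\ge1$, and it is
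shown to equal $12$ exactly when $\alpha\le3/5$. Concentration functions and
entropy power inequalities are treated as applications.
\end{abstract}

\maketitle

\section{{\bf Introduction}}

Let $X$ be an integer-valued random variable with probability function
$f(k)=\P\{X=k\}$. Its R\'enyi entropy and entropy power of order $\alpha>0$ are
$$
H_\alpha(X)=\frac1{1-\alpha}\,\log\sum_{k\in\Z}f(k)^\alpha,
\qquad N_\alpha(X)=e^{2H_\alpha(X)}.
$$
These quantities do not increase with $\alpha$. The limit $\alpha\to1$ gives
the Shannon entropy $H=H_1$ with its power $N=N_1$, while
$N_\infty(X)=M(X)^{-2}$, where $M(X)=\max_kf(k)$.

The distribution of $X$ is called discrete log-concave if the support of $f$
is an interval of integers and $f(k)^2\ge f(k-1)f(k+1)$ for all $k$. For this
class, Bobkov, Marsiglietti and Melbourne \cite[Theorem 1.1]{BMM} proved that
\begin{equation}\label{bmm}
\frac14+\Var(X)\le N_\infty(X)\le1+12\,\Var(X).
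\end{equation}
Aravinda \cite{A} replaced $\frac14$ with $1$. Jakimiuk, Murawski, Nayar and
S{\l}obodianiuk \cite{JMNS} then reached the optimal form
\begin{equation}\label{jmns}
M^2(X)\,\Var(X)+M(X)\le1;
\end{equation}
a shorter proof, with the cases of equality, is given in \cite{GMPP}.
Inequality \eqref{jmns} says that, at a given variance, $H_\infty$ is smallest
for the geometric distribution. We write $Z_a$ for a geometric random variable
with mean $a\ge0$, so that
$$
\P\{Z_a=k\}=\frac1{1+a}\Big(\frac a{1+a}\Big)^k\quad(k\ge0),
\qquad\Var(Z_a)=a(a+1).
$$

For finite orders, the lower bounds known to us are those that follow from
\eqref{jmns} and from the estimate $N_2(X)\ge1+4\,\Var(X)$ of \cite{BMM}, by
monotonicity in $\alpha$. In particular, Aravinda \cite{A} asked for the best
$\kappa$ in $N(X)\ge1+\kappa\,\Var(X)$. Our main result extends \eqref{jmns}
to every order for which such an extension is true.

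\begin{theorem}\label{T1}
Let $X$ have a discrete log-concave distribution with $\Var(X)=a(a+1)$, $a>0$.
Then, for all $1\le\alpha\le\infty$,
\begin{equation}\label{main}
H_\alpha(X)\ge H_\alpha(Z_a),
\end{equation}
with equality only if $X$ is distributed as $k\pm Z_a$ for some $k\in\Z$.
In particular,
$$
H(X)\ge(1+a)\log(1+a)-a\log a.
$$
If $0<\alpha<1$, then for every $a>0$ the inequality \eqref{main} fails for
some discrete log-concave $X$ with variance $a(a+1)$.
\end{theorem}

The next theorem concerns linear bounds, and also covers small orders, where
uniform distributions become extremal. Let $\kappa_\alpha$ be the largest
constant such that
\begin{equation}\label{lin}
N_\alpha(X)\ge1+\kappa_\alpha\Var(X)
\end{equation}
for all discrete log-concave $X$.

\begin{theorem}\label{T2}
We have $\kappa_1=e^2$, $\kappa_\infty=1$, and
$$
\kappa_\alpha=
\begin{cases}
12, & 0<\alpha\le\frac35,\\[1mm]
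\alpha^{\frac2{\alpha-1}}, & 1<\alpha\le2\ \ \text{or}\ \ 3\le\alpha<\infty,\\[1mm]
\frac{2\alpha}{\alpha-1}, & 2\le\alpha\le3.
\end{cases}
$$
For $\alpha\le\frac35$, equality in \eqref{lin} holds exactly for the uniform
distributions on integer intervals. For $\frac35<\alpha<1$, we have
$e^2\le\kappa_\alpha<12$.
\end{theorem}

Thus the answer to Aravinda's question is $e^2$, and the upper bound in
\eqref{bmm} is reversed for $N_\alpha$ precisely when $\alpha\le\frac35$. We do
not determine $\kappa_\alpha$ for $\frac35<\alpha<1$. For sums of independent
Bernoulli variables, \eqref{lin} with the constant $\frac{2\alpha}{\alpha-1}$
was obtained for all $\alpha\ge2$ by Madiman, Melbourne and Roberto \cite{MMR}.

The closest results are from the continuous setting. Melbourne, Nayar and
Roberto \cite{MNR} proved that the exponential law minimizes the differential
entropies of order $\alpha\ge1$ among log-concave densities with a given
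variance; see \cite{O} for Shannon entropy in higher dimensions. Symmetric
densities were treated earlier in \cite{MNT} and \cite{BN}. The proof in
\cite{MNR} begins with the decreasing rearrangement, which does not preserve
log-concavity on $\Z$. We argue instead by induction, removing the largest
atom at each step. The theorem of \cite{MNR} then follows in the limit
(Section 10).

The same induction gives a sharp bound on the concentration function
$$
Q(X;\lambda)=\sup_x\,\P\{x\le X\le x+\lambda\}.
$$
In its range, this bound improves \cite[Proposition 8.3]{BMM} and the
refinement in \cite{A}.

\begin{theorem}\label{T3}
Let $X$ be discrete log-concave with $\Var(X)=a(a+1)$. For every integer
$0\le\lambda\le\sqrt{\Var(X)}-1$,
$$
Q(X;\lambda)\le Q(Z_a;\lambda)=1-\Big(\frac a{1+a}\Big)^{\lambda+1}.
$$
\end{theorem}

Some restriction on $\lambda$ is necessary, since a uniform distribution has
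$Q(X;\lambda)=1$ for $\lambda=\sqrt{1+12\,\Var(X)}-1$.

Finally, we consider entropy power inequalities for the functionals
$\Delta_\alpha=N_\alpha-1$ of \cite{BMM}.

\begin{theorem}\label{T4}
Let $S_n=X_1+\dots+X_n$ be a sum of independent discrete log-concave random
variables. For $1<\alpha<\infty$,
\begin{equation}\label{epi}
\frac1{C_\alpha}\sum_{k=1}^n\Delta_\alpha(X_k)\le\Delta_\alpha(S_n)
\le C_\alpha\sum_{k=1}^n\Delta_\alpha(X_k),\qquad
C_\alpha=\frac{4(3\alpha-1)}{(\alpha-1)\,\kappa_\alpha}.
\end{equation}
For Shannon entropy,
\begin{equation}\label{repi}
N(S_n)\le\frac{\pi e}6+\frac{2\pi}e\sum_{k=1}^n\big(N(X_k)-1\big),
\end{equation}
and the factor $2\pi/e$ cannot be decreased.
\end{theorem}

Without a symmetry assumption, the earlier constants in \eqref{epi} had $4$ in
place of $\kappa_\alpha$ for $\alpha\le2$ \cite{BMM}, and $1$ in general
\cite{A}. The factor in the counterpart of \eqref{repi} in
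\cite[Theorem 1.3]{BMM} is $2\pi e$.

In Section 2 we attach to $X$ a number $m(X)$ that plays the role of the mean
of a monotone distribution. Section 3 describes how it changes when the mode
is removed. Section 4 provides a substitute for the chain rule, which lets us
treat all orders $\alpha\ge1$ at once, and Section 5 contains the elementary
inequality behind the induction step. Theorem \ref{T1} is proved in Section 6.
Section 7 is devoted to the order $\frac35$ and uses a different argument.
The remaining theorems are proved in Sections 8--9, and Section 10 contains
remarks on the continuous setting.

\section{{\bf Moments about the Mode}}

Discrete log-concave distributions have exponentially decaying tails, so all
the series below converge. We first record bounds for monotone sequences.
The upper bounds are of a type that is classical in reliability theory
\cite{BP}.

\begin{lemma}\label{L:mono}
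Let $1=u_0\ge u_1\ge\dots\ge0$ be a summable log-concave sequence. Put
$$
c=\sum_{k\ge1}u_k,\qquad s=\sum_{k\ge1}ku_k,\qquad
t=\sum_{k\ge1}k^2u_k,\qquad z=1+c.
$$
Then
$$
\frac{cz}2\le s\le cz,\qquad z(3t-s)\ge4s^2,\qquad z(t-s)\le2s^2.
$$
Equality in the last inequality implies that $u_k=r^k$ for some $0\le r<1$.
\end{lemma}

\begin{proof}
Take a random variable $L$ with values in $\{1,2,\dots\}$ and
$\P\{L>k\}=u_k$. Then $\E L=z$, $\E L^2=2s+z$ and $\E L^3=3t+3s+z$. The two
lower bounds are the inequalities $\E L^2\ge(\E L)^2$ and
$\E L\,\E L^3\ge(\E L^2)^2$.

By log-concavity, $u_{j+k}\le u_ju_k$. Summing over $j\ge0$ and $k\ge1$ gives
$s\le cz$. Next, let $T_j=\sum_{i\ge j}u_i$. On the support,
$T_{j+1}/u_j=\sum_{i\ge1}u_{j+i}/u_j$ is non-increasing in $j$, and hence so
is $T_{j+1}/T_j$. Therefore $T_0T_{j+k}\le T_jT_k$. Summing over $j,k\ge1$
gives $z(t-s)/2\le s^2$. In case of equality, $T_0T_{j+1}=T_1T_j$ for all $j$,
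so the sequence is geometric.
\end{proof}

Now let $X$ be discrete log-concave. Choose any mode and translate it to the
origin. Put $p=f(0)=M(X)$ and $q=1-p$. Denote by $c_\pm,s_\pm,t_\pm,z_\pm$ the
quantities of Lemma \ref{L:mono} for the two sequences $f(\pm k)/p$, $k\ge0$.
From now on,
$$
c=c_++c_-=\frac qp,\qquad z=1+c=\frac1p,\qquad S=s_++s_-+c_+c_-,
$$
and
\begin{equation}\label{defm}
m=m(X)=\frac Sz,\qquad\mu=\mu(X)=m(m+1),\qquad v=\Var(X).
\end{equation}
If $X\ge0$, then $m=\E X$. In general, the term $c_+c_-$ accounts for the
interaction of the two tails.

\begin{proposition}\label{P:mom}
We have
$$
\frac c2\le m\le c,\qquad\frac\mu3\le v\le\mu.
$$
Moreover, $v=\mu$ only if $X$ or $-X$ is geometric.
\end{proposition}

\begin{proof}
Since $cz=c_+z_++c_-z_-+2c_+c_-$, Lemma \ref{L:mono} gives $cz/2\le S\le cz$.
This is the first claim. Using $z_+z_-=z+c_+c_-$, we have
\begin{align*}
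z^2v&=z(t_++t_-)-(s_+-s_-)^2,\\
z^2\mu&=(s_++s_-)^2+(z+2c_+c_-)(s_++s_-)+c_+c_-z_+z_-.
\end{align*}
As $z=z_\pm+c_\mp$, Lemma \ref{L:mono} also yields
\begin{align*}
z(t_\pm-s_\pm)&\le2s_\pm^2+2c_\mp s_\pm^2/z_\pm\le2s_\pm^2+2c_+c_-s_\pm,\\
z(3t_\pm-s_\pm)&\ge4s_\pm^2+4c_\mp s_\pm^2/z_\pm\ge4s_\pm^2+2c_+c_-s_\pm.
\end{align*}
Substituting these bounds, we get
$$
z^2(\mu-v)\ge c_+c_-z_+z_-\ge0,\qquad
z^2(3v-\mu)\ge4s_+s_--c_+c_-z_+z_-\ge0.
$$
If $v=\mu$, then $c_+c_-=0$, and the equality case of Lemma \ref{L:mono}
applies.
\end{proof}

The inequalities $v\le\mu\le c(c+1)$ already contain \eqref{jmns}.

\section{{\bf Removing the Mode}}

Suppose that $q>0$. A reflection does not change $m$, so we may assume that
$f(1)\ge f(-1)$. Delete the atom at the origin and close the gap, that is, let
$Y$ have the probability function
$$
\hat f(k)=\frac{f(k+1)}q\quad(k\ge0),\qquad\hat f(k)=\frac{f(k)}q\quad(k<0).
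$$
If $f(-1)>0$, the only new ratio of consecutive terms is $f(1)/f(-1)$, and it
lies between $1$ and $f(0)/f(-1)$. Hence $Y$ is discrete log-concave with mode
at $0$. This is also clear when $f(-1)=0$. Define $b$ by the relation
\begin{equation}\label{defb}
q=\frac m{1+b}.
\end{equation}

\begin{lemma}\label{L:del}
We have $0\le b\le m\le b+\frac12$ and $m(Y)\ge b$. Moreover, with
$\nu=b(b+1)$ and $w=\Var(Y)$,
\begin{equation}\label{def}
\mu-v\ge q(\nu-w)+2m(m-b).
\end{equation}
\end{lemma}

\begin{proof}
Since $s_\pm\ge c_\pm$, we have $b=S/c-1\ge0$. Also $m-b=1-m/c$, which belongs
to $[0,\frac12]$ by Proposition \ref{P:mom}.

Let $\rho=f(1)/p\in(0,1]$. In passing from $X$ to $Y$, the quantities
$c_+,c_-,s_+,s_-,z$ turn into
$$
\frac{c_+-\rho}\rho,\quad\frac{c_-}\rho,\quad\frac{s_+-c_+}\rho,\quad
\frac{s_-}\rho,\quad\frac c\rho.
$$
Hence $c\,m(Y)=s_++s_--c+c_+c_-/\rho\ge S-c=cb$.

Finally, with $d=s_+-s_-$,
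$$
zv=t_++t_--\frac{d^2}z,\qquad cw=t_++t_--2s_++c_+-\frac{(d-c_+)^2}c.
$$
It follows that
\begin{align*}
cz\,(zv-cw)&=d^2+z\,(2c_-s_++2c_+s_--c_+c_-)\\
&=S^2-(2s_+-c_+z_+)(2s_--c_-z_-)\ \le\ S^2,
\end{align*}
where the last step uses Lemma \ref{L:mono}. Thus
$v-qw\le m^2/c=m(1+b-m)$. Since $q\nu=mb$, this is \eqref{def}.
\end{proof}

\section{{\bf A Chain Rule for R\'enyi Entropies}}

Introduce the increasing function
$$
g(x)=H(Z_x)=(1+x)\log(1+x)-x\log x,\qquad x\ge0,
$$
and let $h(p)=-p\log p-q\log q$. We will use the identities
\begin{equation}\label{hp}
h(p)=p\,g(c)=p\log c-\log q.
\end{equation}
Shannon entropy obeys the chain rule $H(X)=h(p)+qH(Y)$. To obtain a version
for other orders, we measure R\'enyi entropies on the scale of geometric
distributions. For $1<\alpha<\infty$, the function
\begin{equation}\label{R}
R(x)=\sum_{k\ge0}\P\{Z_x=k\}^\alpha=\frac1{(1+x)^\alpha-x^\alpha}
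\end{equation}
decreases continuously from $1$ to $0$. So we may define
$$
\cH_\alpha(X)=g(x),\qquad\text{where $x$ solves}\quad
H_\alpha(Z_x)=H_\alpha(X).
$$
We also put $\cH_1=H$.

\begin{proposition}\label{P:chain}
For $1\le\alpha<\infty$ and $X,Y$ as in Section $3$,
$$
\cH_\alpha(X)\ge\min\big\{g(c),\ h(p)+q\,\cH_\alpha(Y)\big\}.
$$
\end{proposition}

\begin{proof}
Let $\alpha>1$. Write $\cH_\alpha(Y)=g(y)$, and write the minimum as $g(x)$,
so that $x\le c$. Since $\sum_kf(k)^\alpha=p^\alpha+q^\alpha R(y)$, we need to
show that
\begin{equation}\label{goal}
p^\alpha+q^\alpha R(y)\le R(x).
\end{equation}
The convex function $t\mapsto t^\alpha+(1-t)^\alpha R(x)$ equals $R(x)$ both
at $t=0$ and at $t=\frac1{1+x}$, and $p$ lies between these points. This
proves \eqref{goal} when $y\ge x$.

Assume that $y<x$. We have
$g(y)\ge H_\alpha(Z_y)=H_\alpha(Y)\ge H_\infty(Y)\ge\log c$. By \eqref{hp},
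$$
g(x)\le h(p)+qg(y)\le g(y)-\log q.
$$
Since $g(t)-\log(1+t)=t\log(1+1/t)$ is increasing, we conclude that
\begin{equation}\label{top}
\frac q{1+y}\le\frac1{1+x}.
\end{equation}

Consider the two probability sequences
$$
e_k=\P\{Z_x=k\}\ \ (k\ge0),\qquad u_0=p,\quad u_k=q\,\P\{Z_y=k-1\}\ \ (k\ge1).
$$
By \eqref{top} and $y<x$, we have $u_{k+1}\le e_k$ for all $k\ge0$. In
addition, $u_k/e_k$ is non-increasing for $k\ge1$ and tends to zero. The
decreasing rearrangement of $u$ has the form
$u^*=(u_1,\dots,u_j,p,u_{j+1},\dots)$ for some $j\ge0$. Thus
$u^*_k=u_{k+1}\le e_k$ for $k<j$, and $u^*_k=u_k$ for $k>j$. Therefore
$K=\{k:u^*_k>e_k\}$ is a finite interval of integers. If it is empty, then
$u^*=e$ and \eqref{goal} is an equality.

Otherwise we use a two-crossing argument in the manner of \cite{KN}. Put
$\tau_1=e_{\max K}$ and $\tau_2=u^*_{\min K}$, so that $0<\tau_1<\tau_2$.
Choose $A$ and $B$ so that
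$$
\chi(t)=\alpha t^{\alpha-1}-A-B(1+\log t)
$$
vanishes at $\tau_1$ and $\tau_2$. Then $B>0$. Being convex in $\log t$, the
function $\chi$ is non-positive on $[\tau_1,\tau_2]$ and non-negative
elsewhere. For $k\in K$ we have $\tau_1\le e_k<u^*_k\le\tau_2$. For $k<\min K$
we have $\tau_2\le u^*_k\le e_k$, and for $k>\max K$ we have
$u^*_k\le e_k\le\tau_1$. In all cases $\int_{e_k}^{u^*_k}\chi(t)\,dt\le0$.
Summing over $k$, we obtain
$$
\sum_ku_k^\alpha-\sum_ke_k^\alpha\le B\,\big(g(x)-h(p)-qg(y)\big)\le0,
$$
which is \eqref{goal}.
\end{proof}

\section{{\bf Entropy of Geometric Distributions}}

Let $\Gamma$ express the entropy of $Z_x$ through its variance, that is,
$\Gamma(x(x+1))=g(x)$. For $v=x(x+1)>0$, Jensen's inequality gives
\begin{equation}\label{beta}
\Gamma'(v)=\frac{\log(1+1/x)}{2x+1}=\int_0^1\frac{2\,dt}{4v+1-t^2}
\ge\frac3{6v+1}=:\beta(v).
\end{equation}
For $0\le v\le\mu$, define
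$$
\Phi(\mu,v)=\Gamma(\mu)-\beta(\mu)(\mu-v).
$$
By \eqref{beta} and since $\beta'<0$, the function $\mu\mapsto\Phi(\mu,v)$ is
strictly increasing on $[v,\infty)$, and $\Phi(v,v)=\Gamma(v)$.

The induction step will rest on the following inequality.

\begin{lemma}\label{L:num}
Let $0\le b\le m\le b+\frac12$ and $m>0$. Put $q=\frac m{1+b}$, $p=1-q$,
$\mu=m(m+1)$ and $\nu=b(b+1)$. Then
\begin{equation}\label{num}
g(m)-h(p)-qg(b)\le2m(m-b)\beta(\mu)-\frac23\,q\nu\,\big(\beta(\nu)-\beta(\mu)\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $\delta=m-b$ and $s=m+b$. Both sides vanish for $\delta=0$, so let
$\delta>0$. After multiplication by $1+b$, the left-hand side becomes
$$
\Lambda=\psi(1+b)-\psi(b)+(1-\delta)\log(1-\delta),\qquad
\psi(x)=x(x+\delta)\log\frac{x+\delta}x.
$$
Expanding the logarithm in powers of $\delta/(2x+\delta)$, we find that
$$
\psi(x)=\frac{\delta(2x+\delta)}2
-\sum_{k\ge1}\frac{\delta^{2k+1}}{(4k^2-1)(2x+\delta)^{2k-1}},\qquad x\ge0.
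$$
Since $\delta\le s$ and $\sum_{k\ge2}(4k^2-1)^{-1}=\frac16$, it follows that
$$
\psi(1+b)-\psi(b)\le\delta+\frac{2\delta^3}{3s(s+2)}+\frac{\delta^5}{6s^3}.
$$
Also, for $\delta\le\frac12$,
$$
\delta+(1-\delta)\log(1-\delta)=\sum_{k\ge2}\frac{\delta^k}{k(k-1)}
\le(2-2\log2)\,\delta^2\le\frac58\,\delta^2.
$$
These two estimates give an upper bound for $\Lambda$.

On the other side, $\beta(\nu)-\beta(\mu)=2\delta(1+s)\beta(\nu)\beta(\mu)$.
So the right-hand side of \eqref{num}, multiplied by $1+b$, equals
$$
\frac{2m\delta}{6\mu+1}\Big(2+b-\delta+\frac{1+s}{6\nu+1}\Big).
$$
It is therefore enough to prove that
\begin{equation}\label{num2}
\frac{6\mu+1}{2m}\Big(\frac{5\delta}8+\frac{2\delta^2}{3s(s+2)}
+\frac{\delta^4}{6s^3}\Big)\le2+b-\delta+\frac{1+s}{6\nu+1}.
\end{equation}

Fix $b$. Each of the quantities $\frac\delta m$, $\frac\delta s$, $6\mu+1$ and
$\frac{6\mu+1}{s+2}$ is non-decreasing in $\delta$; for the last one, note that
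$6(2m+1)(s+2)>6\mu+1$. Hence the left-hand side of \eqref{num2} is
non-decreasing in $\delta$. The right-hand side is non-increasing, so we may
take $\delta=\frac12$. Then $m\ge\frac12$, and with $x=4m-1\ge1$ the
inequality \eqref{num2} is equivalent to
$$
\frac2{x(x+4)}+\frac1{4x^3}\le\frac1{16}
+\frac{12m^2+6m+1}{(6m^2+6m+1)(12m^2-1)}.
$$
For $x\ge6$, the left-hand side is less than $\frac1{16}$. Let $1\le x\le6$.
Since $12m^2+6m+1\ge\frac54(6m^2+6m+1)$ for $m\ge\frac12$, the last fraction
is at least $5/(3x^2+6x-1)$. Moreover,
$$
\frac5{3x^2+6x-1}-\frac2{x(x+4)}=\frac{2+8x-x^2}{x(x+4)(3x^2+6x-1)}
\ge\frac9{40x^3},
$$
because $2+8x-x^2\ge9$ and
$$
(x+4)(3x^2+6x-1)-40x^2=(x-1)(3x^2-19x+4)\le0
$$
on $[1,6]$. It remains to note that
$\frac1{4x^3}-\frac9{40x^3}=\frac1{40x^3}<\frac1{16}$.
\end{proof}

\section{{\bf Proof of Theorem \ref{T1}}}

We prove a stronger bound, which is suited to induction.

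\begin{proposition}\label{P:main}
Let $X$ be discrete log-concave and $1\le\alpha<\infty$. In the notation
\eqref{defm}, for any choice of the mode,
$$
\cH_\alpha(X)\ge\Phi(\mu,v).
$$
\end{proposition}

\begin{proof}
If $X$ is conditioned on $\{|X|\le n\}$, then $m$, $v$ and $H_\alpha$ converge
to their values for $X$ as $n\to\infty$. So we may assume that the support is
finite and use induction on its size. For a point mass both sides vanish.

Let $Y,b,\nu,w$ be as in Section 3. Since $\Phi(\mu,v)\le g(m)\le g(c)$,
Proposition \ref{P:chain} reduces our task to the inequality
\begin{equation}\label{step}
h(p)+q\,\cH_\alpha(Y)\ge\Phi(\mu,v).
\end{equation}
By Lemma \ref{L:del} and Proposition \ref{P:mom}, we have $\nu\le\mu$,
$\nu\le\mu(Y)$ and $\nu/3\le w\le\mu(Y)$. The induction hypothesis and the
monotonicity of $\Phi$ then give
\begin{equation}\label{ind}
\cH_\alpha(Y)\ge\Phi\big(\max\{\nu,w\},w\big).
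\end{equation}

If $w\ge\mu$, then $\cH_\alpha(Y)\ge\Gamma(w)\ge g(m)$. Also
$h(p)=pg(c)\ge pg(m)$, and \eqref{step} follows.

If $w<\mu$, we claim that
\begin{equation}\label{claim}
\cH_\alpha(Y)\ge g(b)-\beta(\mu)(\nu-w)
-\frac23\,\nu\,\big(\beta(\nu)-\beta(\mu)\big).
\end{equation}
Indeed, when $w\le\nu$, this follows from \eqref{ind} and
$\nu-w\le\frac23\nu$. When $\nu<w<\mu$, \eqref{ind} and \eqref{beta} give
$\cH_\alpha(Y)\ge\Gamma(w)\ge g(b)+\beta(\mu)(w-\nu)$, which implies
\eqref{claim}. Applying \eqref{claim}, Lemma \ref{L:num} and \eqref{def} in
turn, we get
\begin{align*}
h(p)+q\,\cH_\alpha(Y)&\ge g(m)-\beta(\mu)\big(2m(m-b)+q(\nu-w)\big)\\
&\ge g(m)-\beta(\mu)(\mu-v)=\Phi(\mu,v).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For $1\le\alpha<\infty$ we obtain
$$
\cH_\alpha(X)\ge\Phi(\mu,v)\ge\Phi(v,v)=g(a),
$$
which is \eqref{main}. For $\alpha=\infty$, we have
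$1/M(X)=1+c\ge1+m\ge1+a$. In both cases equality forces $\mu=v$, and
Proposition \ref{P:mom} identifies the distribution.

Now let $0<\alpha<1$ and $r=\frac a{1+a}$. Take $f(k)$ proportional to
$\rho^k$ on $\{0,\dots,n-1\}$. Then
$$
\Var(X)=\frac\rho{(1-\rho)^2}-\frac{n^2\rho^n}{(1-\rho^n)^2},\qquad
\sum_kf(k)^\alpha=\frac{(1-\rho)^\alpha}{1-\rho^\alpha}\cdot
\frac{1-\rho^{n\alpha}}{(1-\rho^n)^\alpha}.
$$
For large $n$, the variance is less than $a(a+1)$ at $\rho=r$ and greater at
$\rho=r+n^3r^n$. Choose $\rho$ in between so that it equals $a(a+1)$. Since
$n^3r^n=o(r^{n\alpha})$,
$$
\sum_kf(k)^\alpha=\frac{(1-r)^\alpha}{1-r^\alpha}\,
\big(1-r^{n\alpha}+o(r^{n\alpha})\big).
$$
Thus $H_\alpha(X)<H_\alpha(Z_a)$ for large $n$.
\end{proof}

\section{{\bf R\'enyi Entropy of Order $3/5$}}

At this order the entropy power is a fifth power of a sum. It can be expanded
and compared with the variance piece by piece.

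\begin{proposition}\label{P:35}
If $X$ is discrete log-concave, then $N_{3/5}(X)\ge1+12\,\Var(X)$. Equality
holds if and only if $X$ is uniform on an integer interval.
\end{proposition}

The pieces will be handled by the next lemma. For $n\ge1$, let $\xi$ take the
values $x_k=\frac{2k}n-1$, $0\le k\le n$, with probability $\frac1{2n}$ at
each endpoint and $\frac1n$ at each other point. Its even moments
$m_j=\E\xi^j$ satisfy
\begin{equation}\label{xi}
m_2=\frac13+\frac2{3n^2},\qquad
m_4=\frac15+\frac4{3n^2}-\frac8{15n^4}.
\end{equation}

\begin{lemma}\label{L:loc}
Let $U$ be concave on $[-1,1]$ and affine on each $[x_k,x_{k+1}]$, with
$U(\pm1)=\pm\tau$. Then
$$
D(U):=n^2\big(\E e^{U(\xi)}\big)^3+\frac12\cosh2\tau
-\frac3{10}\,\E\big[(1+3n^2+n^2\xi^2)\,e^{5U(\xi)/3}\big]\ge0,
$$
and the inequality is strict if $\tau\ne0$.
\end{lemma}

\begin{proof}
{\it Step 1: reduction to $U(x)=\tau x$.} Let $K=\max U\ge|\tau|$. The
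function $e^U$ is convex on each $[x_k,x_{k+1}]$, so
$\E e^{U(\xi)}\ge\frac12\int_{-1}^1e^U$. On either side of its point of
maximum, $U$ dominates the affine function going from $K$ at that point to
$-K$ at the endpoint. Using also Jensen's inequality for the density
$\frac{1+x}2$, we get
\begin{equation}\label{jen}
\E e^{U(\xi)}\ge\frac12\int_{-1}^1e^{Kx}\,dx
\ge\exp\int_{-1}^1\big(Kx-\log(1+x)\big)\,\frac{1+x}2\,dx
=\frac{\sqrt e}2\,e^{K/3}.
\end{equation}
Put $\rho(x)=U(x)-\tau x\ge0$ and $U_\theta(x)=\tau x+\theta\rho(x)$ for
$0\le\theta\le1$. Then
$$
\frac d{d\theta}\,D(U_\theta)=\E\Big[\rho(\xi)\,e^{U_\theta(\xi)}
\Big(3n^2\big(\E e^{U_\theta(\xi)}\big)^2
-\frac{1+3n^2+n^2\xi^2}2\,e^{2U_\theta(\xi)/3}\Big)\Big].
$$
If $\rho(\xi)\ne0$, then $n\ge2$ and $n|\xi|\le n-2$, so that
$1+3n^2+n^2\xi^2\le4n^2$. Apply \eqref{jen} to $U_\theta$. Since $3e/4>2$, the
derivative is non-negative, and $D(U)\ge D(U_0)$.

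{\it Step 2: the linear case.} Let $W$ be the sum of three independent copies
of $\xi$. Then $D(U_0)=\sum_{k\ge0}(\omega_k-\eta_k)\,\tau^{2k}/(2k)!$, where
$$
\omega_k=n^2\,\E W^{2k}+\frac{4^k}2,\qquad
\eta_k=\frac3{10}\Big(\frac{25}9\Big)^k\,
\E\big[(1+3n^2+n^2\xi^2)\,\xi^{2k}\big].
$$
By \eqref{xi}, $\omega_0=\eta_0=n^2+\frac12$, and
$$
\eta_1=\frac56\,\big((1+3n^2)m_2+n^2m_4\big)\le n^2+\frac{65}{18}
<n^2+4=\omega_1.
$$
Next, $\E W^4=3m_4+18m_2^2$, so that
$$
\omega_2\ge3n^2m_4+2n^2+16,\qquad
\eta_2\le\frac{125}{54}\,(1+4n^2)\,m_4\le\frac52+10n^2m_4.
$$
Since $7n^2m_4\le\frac75n^2+\frac{28}3$, we get $\omega_2\ge\eta_2$. Finally,
using $m_2\ge\frac13$ and $m_4\ge m_2^2$,
$$
\E W^6=3m_6+90m_4m_2+90m_2^3\ge30m_4+30m_2^2\ge9m_4+51m_2^2
\ge\frac{25}9\,\E W^4.
$$
The sequence $\E W^{2k}$ is log-convex, hence
$\omega_{k+1}\ge\frac{25}9\,\omega_k$ for all $k\ge2$. On the other hand,
$\eta_{k+1}\le\frac{25}9\,\eta_k$ because $|\xi|\le1$. Thus
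$\omega_k\ge\eta_k$ for all $k$, with strict inequality for $k=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:35}]
Write $f_k=f(k)$. In homogeneous form, the inequality reads
\begin{equation}\label{hom}
\Big(\sum_kf_k^{3/5}\Big)^5\ge\Big(\sum_kf_k\Big)^3
+12\,\Big(\sum_kf_k\Big)\sum_{i<j}(j-i)^2f_if_j.
\end{equation}
Expand both sides, and group the terms according to the smallest index $i$ and
the largest index $j$ that occur in them. We show that \eqref{hom} holds within
each group. For $i=j$, both sides give $f_i^3$.

For $i<j$ in the support, translate and rescale $f$ so that $i=0$, $j=n$ and
$f_0f_n=1$. Write $f_k^{3/5}=e^{U(x_k)}$ with $U$ as in Lemma \ref{L:loc}. Put
$I=\sum_{0<k<n}f_k^{3/5}$ and $T=I+\cosh\tau=n\,\E e^{U(\xi)}$. The group on
the left of \eqref{hom} equals
\begin{align*}
(I+e^\tau&+e^{-\tau})^5-(I+e^\tau)^5-(I+e^{-\tau})^5+I^5\\
&=20\int_0^1\!\!\int_0^1(I+xe^\tau+ye^{-\tau})^3\,dx\,dy
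=20\,\Big(T^3+\frac T2\cosh2\tau\Big).
\end{align*}
The group on the right equals
\begin{align*}
(3+12n^2)(f_0+f_n)&+\sum_{0<k<n}\big(6+12\,(n^2+k^2+(n-k)^2)\big)f_k\\
&=6n\,\E\big[(1+3n^2+n^2\xi^2)\,e^{5U(\xi)/3}\big].
\end{align*}
Since $\E e^{U(\xi)}\ge\E e^{\tau\xi}\ge1$, we have $T\ge n$. So the difference
of the two groups is at least $20n\,D(U)\ge0$.

Equality in \eqref{hom} forces $\tau=0$ in every group, which means that $f$
is constant on its support. Conversely, the uniform distribution on $n$ points
has $N_\alpha=n^2=1+12\,\Var(X)$.
\end{proof}

\section{{\bf Proof of Theorem \ref{T2}}}

{\it Orders $\alpha\ge1$.} By Theorem \ref{T1}, only $X=Z_a$ has to be
considered. Let $1<\alpha<\infty$, $v=a(a+1)$ and $t=\frac12\log(1+1/a)$. Then
$(1+a)^\gamma-a^\gamma=2v^{\gamma/2}\sinh\gamma t$ for every $\gamma$, and
differentiation of $N_\alpha(Z_a)=((1+a)^\alpha-a^\alpha)^{2/(\alpha-1)}$ gives
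$$
\frac d{dv}\,N_\alpha(Z_a)=F(t):=\frac{2\alpha}{\alpha-1}
\Big(\frac{\sinh\alpha t}{\sinh t}\Big)^{\frac{3-\alpha}{\alpha-1}}
\frac{\sinh(\alpha-1)t}{\sinh2t}.
$$
Note that $F(0+)=\alpha^{2/(\alpha-1)}$ and
$F(\infty)=\frac{2\alpha}{\alpha-1}$. For $\alpha=3$, $F$ is constant.
Otherwise, with $\phi(x)=x\coth x$,
$$
\frac{F'(t)}{F(t)}=(3-\alpha)\bigg[\frac{\phi(\alpha t)-\phi(t)}{(\alpha-1)t}
-\frac{\phi((\alpha-1)t)-\phi(2t)}{(\alpha-3)t}\bigg].
$$
The two quotients are averages of $\phi'$ over intervals with a common
midpoint. The first interval is the longer one exactly when $\alpha>2$.

The function $\phi'$ is concave on $(0,\infty)$. Indeed, in the fraction
$\phi''(x)=2(x\cosh x-\sinh x)/\sinh^3x$, the numerator and denominator vanish
at zero, and the ratio of their derivatives, $4x/(3\sinh2x)$, is decreasing.
So $\phi''$ is decreasing by the monotone form of l'H\^opital's rule.

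Hence the longer interval gives the smaller average. It follows that $F$ is
non-increasing for $2\le\alpha\le3$, and non-decreasing for the other values
of $\alpha$. Thus $\inf F$ is the constant stated in the theorem. The ratio
$(N_\alpha(Z_a)-1)/v$ is an average of values of $F$. It tends to $F(0+)$ as
$v\to\infty$ and to $F(\infty)$ as $v\to0$. Therefore $\kappa_\alpha=\inf F$.

Letting $\alpha\to1$ and $\alpha\to\infty$ gives $\kappa_1\ge e^2$ and
$\kappa_\infty\ge1$. These are equalities, since $N(Z_a)\sim e^2a^2$ and
$N_\infty(Z_a)\sim a^2$ as $a\to\infty$. (The bound $N(Z_a)\ge1+e^2a(a+1)$ is
also a known inequality for the identric mean \cite{T}.)

\medskip
{\it Orders $\alpha<1$.} For $\alpha\le\frac35$, the claims follow from
Proposition \ref{P:35}, the monotonicity of $N_\alpha$, and the example of
uniform distributions. Monotonicity also gives $\kappa_\alpha\ge\kappa_1=e^2$
for all $\alpha<1$.

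Finally, let $f(k)$ be proportional to $e^{\ep k}$ on $\{1,\dots,n\}$. The
uniform distribution on this set has second and fourth cumulants
$\frac{n^2-1}{12}$ and $-\frac{n^4-1}{120}$, and its third cumulant is zero.
Hence, as $\ep\to0$,
$$
N_\alpha(X)=n^2\Big(1-\alpha\,\frac{n^2-1}{12}\,\ep^2\Big)+o(\ep^2),\qquad
\Var(X)=\frac{n^2-1}{12}-\frac{n^4-1}{240}\,\ep^2+o(\ep^2).
$$
Consequently,
\begin{equation}\label{tilt}
N_\alpha(X)-1-12\,\Var(X)
=(n^2-1)\Big(\frac{n^2+1}{20}-\frac{\alpha n^2}{12}\Big)\ep^2+o(\ep^2).
\end{equation}
If $\alpha>\frac35$, the coefficient of $\ep^2$ is negative for large $n$.
So $\kappa_\alpha<12$. \qed

\section{{\bf Proof of Theorems \ref{T3}--\ref{T4}}}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $P_j(X)$ be the mass left after the $j$ largest atoms of $X$ are deleted,
so that $Q(X;\lambda)\le1-P_{\lambda+1}(X)$. We show by induction on $\lambda$
that
\begin{equation}\label{tail}
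P_{\lambda+1}(X)\ge\Big(\frac m{1+m}\Big)^{\lambda+1}
\qquad\text{whenever}\quad0\le\lambda\le m-\frac12.
\end{equation}
A bound of this kind is classical for distributions with increasing failure
rate \cite{BP}.

For $\lambda=0$, \eqref{tail} follows from $m\le c$. Let $\lambda\ge1$. Lemma
\ref{L:del} gives $m(Y)\ge b\ge m-\frac12\ge\lambda$, so the induction
hypothesis applies to $Y$. By \eqref{defb},
$$
P_{\lambda+1}(X)=q\,P_\lambda(Y)\ge m\,\frac{b^\lambda}{(1+b)^{\lambda+1}}
\ge m\,\frac{m^\lambda}{(1+m)^{\lambda+1}},
$$
since $x^\lambda/(1+x)^{\lambda+1}$ decreases for $x\ge\lambda$. This proves
\eqref{tail}. The theorem follows, because $m\ge a\ge\sqrt{\Var(X)}-\frac12$
by Proposition \ref{P:mom}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
By \cite[Propositions 3.1 and 3.3]{BMM}, every integer-valued $X$ with finite
variance satisfies
$$
N(X)\le2\pi e\,\Big(\frac1{12}+\Var(X)\Big),\qquad
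\Delta_\alpha(X)\le\frac{4(3\alpha-1)}{\alpha-1}\,\Var(X)\quad(\alpha>1).
$$
The sum $S_n$ is discrete log-concave by Hoggar's theorem \cite{H}, and
$\Var(S_n)=\sum_k\Var(X_k)$. Combining these facts with \eqref{lin}, as is
done in \cite{BMM}, we obtain \eqref{epi} and \eqref{repi}.

For the optimality, let the $X_k$ be copies of $Z_a$. The discrete entropic
central limit theorem \cite{GK} states that $N(S_n)/\Var(S_n)\to2\pi e$ for
identically distributed integer-valued summands with finite positive variance
and maximal span one. So any admissible factor in \eqref{repi} is at least
$2\pi e\,a(a+1)/(N(Z_a)-1)$. This tends to $2\pi/e$ as $a\to\infty$.
\end{proof}

\section{{\bf Remarks on the Continuous Setting}}

Let $V$ have a log-concave density $\varphi$ on the real line, and let
$N_\alpha(V)$ denote its differential entropy power. For small $\ep>0$, let
$X_\ep$ have probability function proportional to $\varphi(\ep k)$. It is
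discrete log-concave, and by convergence of Riemann sums,
$$
\ep^2N_\alpha(X_\ep)\to N_\alpha(V),\qquad\ep^2\,\Var(X_\ep)\to\Var(V)
\qquad(\ep\to0).
$$
In this limit, Theorem \ref{T1} becomes the inequality
$N_\alpha(V)\ge\alpha^{2/(\alpha-1)}\,\Var(V)$, $\alpha\ge1$, of \cite{MNR}.
Theorem \ref{T2} gives
$$
N_\alpha(V)\ge12\,\Var(V),\qquad0<\alpha\le\frac35.
$$
For symmetric densities, this bound was proved for $\alpha\le1$ in \cite{MNT},
and up to the critical order $\alpha^*\approx1.241$ in \cite{BN}. Without
symmetry the critical order is $\frac35$. Indeed, for the density proportional
to $e^{\ep x}$ on $(0,1)$, the computation leading to \eqref{tilt} gives
$N_\alpha(V)-12\,\Var(V)=(\frac1{20}-\frac\alpha{12})\,\ep^2+o(\ep^2)$.

For $\frac35<\alpha<1$, the examples of Sections 6 and 8 suggest that
$\kappa_\alpha$ is the minimum of $N_\alpha(V)/\Var(V)$ over exponential
densities restricted to an interval. We have not proved this.

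\begin{thebibliography}{99}

\bibitem{A} H. Aravinda. Entropy-variance inequalities for discrete
log-concave random variables via degree of freedom. arXiv:2212.09115.

\bibitem{BP} R. E. Barlow and F. Proschan. {\it Mathematical Theory of
Reliability}. Wiley, New York, 1965.

\bibitem{BN} M. Bia{\l}obrzeski and P. Nayar. R\'enyi entropy and variance
comparison for symmetric log-concave random variables. arXiv:2108.10100.

\bibitem{BMM} S. G. Bobkov, A. Marsiglietti and J. Melbourne. Concentration
functions and entropy bounds for discrete log-concave distributions.
Combin. Probab. Comput. 31 (2022), 54--72. arXiv:2007.11030.

\bibitem{GK} L. Gavalakis and I. Kontoyiannis. Entropy and the discrete
central limit theorem. Stochastic Process. Appl. 170 (2024), 104294.

\bibitem{GMPP} T. Gaxiola, J. Melbourne, V. Pigno and E. Pollard.
Anti-concentration inequalities for log-concave variables on the real line.
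arXiv:2505.05793.

\bibitem{H} S. G. Hoggar. Chromatic polynomials and logarithmic concavity.
J. Combin. Theory Ser. B 16 (1974), 248--254.

\bibitem{JMNS} J. Jakimiuk, D. Murawski, P. Nayar and S. S{\l}obodianiuk.
Log-concavity and discrete degrees of freedom. arXiv:2205.04069.

\bibitem{KN} S. Karlin and A. Novikoff. Generalized convex inequalities.
Pacific J. Math. 13 (1963), 1251--1279.

\bibitem{MMR} M. Madiman, J. Melbourne and C. Roberto. Bernoulli sums and
R\'enyi entropy inequalities. Bernoulli 29 (2023), 1578--1599.

\bibitem{MNT} M. Madiman, P. Nayar and T. Tkocz. Sharp moment-entropy
inequalities and capacity bounds for log-concave distributions.
arXiv:1811.00345.

\bibitem{MNR} J. Melbourne, P. Nayar and C. Roberto. Minimum entropy of a
log-concave variable with fixed variance. arXiv:2309.01840.

\bibitem{O} OpenAI. A sharp entropy bound and the simplex inequality for
isotropic constants. Preprint, 2026, github.com/openai/math.

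\bibitem{T} T. Trif. Note on certain inequalities for means in two variables.
J. Inequal. Pure Appl. Math. 6 (2005), Article 43.

\end{thebibliography}

\end{document}
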